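# Involutive local equivalence and homology spheres of Rokhlin invariant one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manolescu proved, and F. Lin reproved by Morse–Bott methods, that a homology 3-sphere $Y$ of Rokhlin invariant one cannot have order two in the homology cobordism group. We strengthen this in two ways. First, $Y\#Y$ is nontrivial already in the involutive local equivalence group. Second, if $Y$ has any finite order, then the Floer homology of every homology sphere cobordant to $Y$ or to $Y\#Y$ contains two mutually dual cyclic summands, of length at least two, in a prescribed position. For example, $Y$ has infinite order whenever $U$ annihilates its reduced Floer homology. We also show that for every knot of Arf invariant one, the $1/n$ surgeries have infinite order for all positive odd $n$ or for all negative odd $n$. We do not settle whether every homology sphere of Rokhlin invariant one has infinite order.

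## 1. Introduction

Let $\Theta$ be the homology cobordism group of oriented integral homology 3-spheres, and let $\mu:\Theta\to\mathbb Z/2$ be the Rokhlin homomorphism. Manolescu [M3] and F. Lin [L] proved that no element with $\mu=1$ has order two. By Galewski–Stern [GS] and Matumoto [Mat], this disproves the Triangulation conjecture. Both proofs construct an integer lift $\beta$ of $\mu$, with $\beta(-Y)=-\beta(Y)$, from $\mathrm{Pin}(2)$-equivariant Floer homology.

### Previous results

To my knowledge it is open whether an element with $\mu=1$ can have finite order; see [M4]. The order would have to be divisible by four. The main partial results are these.

* Seifert homology spheres with $\mu=1$ have infinite order (Saveliev [Sa]). Ue [U] gives further criteria for certain plumbings and for surgeries on highly twisted knots.
* J. Lin, Ruberman and Saveliev [LRS] prove infinite order when $\mu=1$ and the rational reduced monopole Floer homology lies entirely on one side of the Frøyshov degree.
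* There are criteria for infinite order that do not involve $\mu$. They come from involutive Heegaard Floer homology (Hendricks–Hom–Lidman [HHL], Dai–Hom–Stoffregen–Truong [DHST]) and from filtered instanton homology (Nozaki–Sato–Taniguchi [NST]).

### New results

Let $\mathbb F=\mathbb Z/2$ and $R=\mathbb F[U]$, with $\deg U=-2$. The monopole Floer homology $\widehat{HM}(Y;\mathbb F)$ is isomorphic to $HF^-(Y;\mathbb F)$ as a relatively graded module [KLT]. It is the sum of one copy of $R$ and a finite-dimensional torsion module. Let $M(Y)$ be this torsion module, graded so that the generator of the free summand has degree $0$.

Write $T_a(k)$ for $R/U^k$ with its generator in degree $a$, and put
$$P_{i,j}=T_{2i}(i+j)\oplus T_{2j-1}(i+j),\qquad i,j\ge 1 .$$

**Theorem 1.** *Let $\mu(Y)=1$. Suppose that, for some $k\geq 1$ not divisible by $4$, the sum $\#^kY$ is homology cobordant to a homology sphere $Z$ such that $M(Z)$ has no direct summand $P_{i,j}$. Then $Y$ has infinite order in $\Theta$.*

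The theorem of Manolescu and Lin is the case $k=2$, $Z=S^3$. The case $k=1$ gives the following.

**Corollary 2.** *Let $\mu(Y)=1$. Then $Y$ has infinite order in each of these cases:*

1. *$U\cdot M(Y)=0$;*
2. *more generally, one of the maps $U:M_2(Y)\to M_0(Y)$ and $U:M_1(Y)\to M_{-1}(Y)$ is zero;*
3. *$\dim_{\mathbb F}M(Y)\le 4$.*

In our grading, the criterion of [LRS] requires vanishing over $\mathbb Q$ in all degrees $\le0$ or in all degrees $\ge1$. Condition (2) holds as soon as $M(Y)$ vanishes in just one of the degrees $-1,0,1,2$.

Theorem 1 follows from two results about the local equivalence group $\mathfrak I$ of $\iota$-complexes [HMZ], recalled in Section 2. The Seiberg–Witten Floer complex with its conjugation map defines a homomorphism $c:\Theta\to\mathfrak I$. This homomorphism retains only the homotopy class of the conjugation map, and discards the rest of the $\mathrm{Pin}(2)$-symmetry.

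**Theorem 3.** *There is a function $\lambda_c:\mathfrak I\to\mathbb Z$ with $\lambda_c(-\xi)=-\lambda_c(\xi)$ and*
$$\lambda_c(c(Y))\equiv\mu(Y)\pmod 2$$
*for every homology sphere $Y$. In particular, if $\mu(Y)=1$, then $c(Y\#Y)\ne0$.*

**Theorem 4.** *If an $\iota$-complex represents a nonzero element of finite order in $\mathfrak I$, then its homology has a direct summand $P_{i,j}$.*

Theorem 4 is purely algebraic, so it also applies to involutive Heegaard Floer homology [HM].

We give two further applications. Let $\delta$ denote the Frøyshov invariant over $\mathbb F$, which is half of the Heegaard Floer correction term.

**Theorem 5.** *Let $K\subset S^3$ have Arf invariant one, and put $Y_n=S^3_{1/n}(K)$. Then $Y_n$ has infinite order for all odd $n>0$, or for all odd $n<0$. If $\delta(Y_1)=\delta(Y_{-1})=0$, then $Y_n$ has infinite order for all odd $n$.*

**Corollary 6.** *Let $N$ be a closed oriented topological manifold of dimension at least five. Suppose that $N$ has a triangulation in which every three-dimensional link $Y$ satisfies $U\cdot M(Y)=0$. Then the Kirby–Siebenmann class of $N$ is the reduction of an integral class.*

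The order-two theorem yields only a lift to $\mathbb Z/4$ coefficients, although it does so for arbitrary triangulations.

### What is not proved

We do not exclude all torsion with $\mu=1$, or even all elements of order four. Theorem 4 is sharp, in that $P_{1,1}$ does occur for an element of order two in $\mathfrak I$ (Example 5.3). So the remaining case needs another idea.

## 2. $\iota$-complexes and the function $\lambda_c$

A *complex* is a $\mathbb Z$-graded $R$-module with an $R$-linear differential of degree $-1$. It is *finite* if it is free and finitely generated. Maps and homotopies are $R$-linear and homogeneous, and chain maps have degree $0$, unless stated otherwise. We write $[f,g]=fg+gf$.

A finite complex has a homogeneous basis consisting of cycles $x_r$ and pairs $a_s,b_s$ with
$$\partial b_s=U^{k_s}a_s. \tag{1}$$
Deleting the pairs with $k_s=0$ gives a homotopy equivalent *reduced* complex, meaning one with $\partial\equiv0\bmod U$. In the dual complex $C^*=\operatorname{Hom}_R(C,R)$ we have $\partial a_s^*=U^{k_s}b_s^*$. Hence dualizing changes the torsion summands of homology by
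$$T_a(k)\longmapsto T_{2k-1-a}(k). \tag{2}$$

An *$\iota$-complex* is a finite complex $C$ with exactly one basis vector of type $x_r$, lying in an even degree $2\delta(C)$, together with a chain map $\iota$ such that $\iota^2\simeq1$. A chain map is *local* if it induces an isomorphism on $U^{-1}H_*$. It is *equivariant* if it commutes with $\iota$ up to homotopy.

Two $\iota$-complexes are *locally equivalent* if there are equivariant local maps in both directions. The equivalence classes form an abelian group $\mathfrak I$ under tensor product, with identity $(R,1)$ and inverse $(C^*,\iota^*)$ [HMZ, §8]. Our grading differs from that of [HMZ] by a shift. The function $\delta:\mathfrak I\to\mathbb Z$ is a homomorphism.

The following *connected complex* is due to Stoffregen [St1] and Hendricks–Hom–Lidman [HHL]. We include the short proof.

**Lemma 2.1.** *Among the idempotent equivariant local self-maps of $C$, choose one, $e$, of least rank. Put $C_c=\operatorname{im}e$. The isomorphism type of the complex $C_c$ depends only on $[C]\in\mathfrak I$, and $(C^*)_c\cong(C_c)^*$.*

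*Proof.* The equivariant local self-maps of $C$ form a finite monoid, so each has an idempotent power. Thus $e$ has least rank in the whole monoid.

Let $f:C\to C'$ and $g:C'\to C$ be equivariant and local, and choose $e'$ for $C'$. Put $\alpha=e'fe$ and $\alpha'=ege'$. By minimality, $\alpha'\alpha$ has the same rank as $e$, so it is injective on $C_c$. It is then bijective on $C_c$, because each graded piece is finite. Likewise $\alpha\alpha'$ is bijective on $C'_c$. So $\alpha:C_c\to C'_c$ is an isomorphism.

Dualization is a rank-preserving anti-isomorphism between the monoids of $C$ and $C^*$. So $e^*$ is an allowed choice for $C^*$. ∎

Define
$$\lambda_c(C)=\chi\big(\operatorname{Tors}H_*(C_c)\big)-\delta(C),$$
where $\chi$ is the Euler characteristic over $\mathbb F$. The operation (2) preserves lengths and reverses the parity of degrees. Therefore
$$\lambda_c(-\xi)=-\lambda_c(\xi)\qquad\text{for all }\xi\in\mathfrak I. \tag{3}$$

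We also need the following standard observation.

**Lemma 2.2.** *Suppose that $[C]$ has finite order and that there is an equivariant local map $R\to C$ or $C\to R$. Then $[C]=0$.*

*Proof.* By duality we may assume the map is $R\to C$. Let $n[C]=0$ with $n\geq 2$. Tensoring gives an equivariant local map $R\to C^{\otimes(n-1)}$, whose target is locally equivalent to $C^*$. Dualizing gives an equivariant local map $C\to R$. ∎

## 3. A parity lemma

A *connection* on a complex $C$ is an $\mathbb F$-linear map $\nabla$ of degree $2$ with $[\nabla,U]=1$. A finite complex has one, namely $d/dU$ in a homogeneous basis. Given $\nabla$, put
$$\Phi=[\nabla,\partial].$$
This is an $R$-linear chain map of degree $1$. It is the formal derivative of the differential, familiar from [HMZ]. Two connections differ by an $R$-linear map, so $\Phi$ is well defined up to homotopy. It commutes up to homotopy with every chain map $f$, since $[\Phi,f]=[\partial,[\nabla,f]]$ and $[\nabla,f]$ is $R$-linear.

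Let $C$ be a complex with a connection, and let $\iota$ be a chain self-map. We say that $(C,\iota)$ has *property* (P) if there is a map $H$ of degree $1$ with
$$[\partial,H]=1+\iota^2,\qquad [\iota,H]\simeq\iota\Phi. \tag{P}$$
The first equation implies that $[\iota,H]$ is a chain map. We shall see that every $\mathrm{Pin}(2)$-space gives a pair with property (P).

**Lemma 3.1.** *Suppose that $(C,\iota)$ has property (P), and that $e$ is an idempotent chain map with $e\iota\simeq\iota e$. Then $(\operatorname{im}e,\,e\iota e)$ has property (P).*

*Proof.* We first show that (P) depends only on the homotopy class of $\iota$. Let $\iota'=\iota+\kappa$, where $\kappa=[\partial,g]$, and put
$$H'=H+[\iota,g]+g\kappa .$$
Then $[\partial,H']=1+\iota^2+[\iota,\kappa]+\kappa^2=1+\iota'^2$. The sum $[\iota',H']+[\iota,H]$ is the sum of the following three expressions:
$$
\begin{aligned}
[\kappa,H]+[\iota^2,g]&=[\partial,[g,H]],\\
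[\iota,g\kappa]+[\kappa,[\iota,g]]&=[\partial,\ g^2\iota+g\iota g],\\
[\kappa,g\kappa]&=[\partial,\ g^2\kappa].
\end{aligned}
$$
Hence $[\iota',H']\simeq[\iota,H]\simeq\iota'\Phi$.

Apply this to $\iota'=\iota+[e,\iota]=e\iota e+(1+e)\iota(1+e)$, which commutes strictly with $e$. Multiply the two relations for $(\iota',H')$ by $e$ on both sides. This gives (P) on $\operatorname{im}e$, with homotopy $eH'e$ and connection $e\nabla e$. ∎

**Lemma 3.2.** *Let $T$ be a finite complex with $U^{-1}H_*(T)=0$. If $(T,\iota)$ has property (P), then $\dim_{\mathbb F}H_*(T)$ is even.*

*Proof.* Choose a basis $a_s,b_s$ as in (1). On $U^{-1}T$ define $h$ by $ha_s=U^{-k_s}b_s$ and $hb_s=0$. Then $h$ has degree $1$, $[\partial,h]=1$, and $h^2=0$. We take traces over $\mathbb F[U,U^{-1}]$.

If $g:T\to T$ has degree $2$, then
$$\operatorname{tr}([\partial,g]h)=\operatorname{tr}(g[\partial,h])=\operatorname{tr}g=0,$$
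because $R$ vanishes in degree $2$. So (P) implies
$$\operatorname{tr}(\iota\Phi h)=\operatorname{tr}([\iota,H]h). \tag{4}$$

*The left side.* Compute $\Phi$ in the chosen basis. Then $\Phi ha_s=k_sU^{-1}a_s$ and $\Phi hb_s=0$. Let $\iota_{ss}\in\mathbb F$ be the coefficient of $a_s$ in $\iota a_s$. The left side of (4) equals $U^{-1}\sum_sk_s\iota_{ss}$.

The classes $U^ma_s$ with $0\le m<k_s$ form a basis of $H_*(T)$, so $\sum_s k_s\iota_{ss}$ is the trace of $\iota_*$ on $H_*(T)$. Since $\iota_*$ is an involution in characteristic two, it is unipotent. Its trace is therefore $\dim H_*(T)\bmod2$.

*The right side.* We have $[\iota,h]=[\partial,h\iota h]$. Hence
$$\operatorname{tr}([\iota,H]h)=\operatorname{tr}(H[\iota,h])=\operatorname{tr}([\partial,H]\,h\iota h)=\operatorname{tr}\big((1+\iota^2)h\iota h\big).$$
In the basis $(a_s),(ha_s)$, using that $\iota$ commutes with $\partial$, we have
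$$\partial=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad h=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \iota=\begin{pmatrix}A&B\\0&A\end{pmatrix},\quad h\iota h=\begin{pmatrix}0&0\\B&0\end{pmatrix}.$$
So the right side of (4) equals $\operatorname{tr}((AB+BA)B)=0$. ∎

## 4. The $\iota$-complex of a homology sphere

### 4.1. Input from gauge theory

Let $G=\mathrm{Pin}(2)=S^1\cup jS^1$, and let $\tilde{\mathbb R}$ be its sign representation. A *space of type SWF at level $\ell$* is a pointed finite $G$-CW complex $X$ such that $X^{S^1}$ is $G$-homotopy equivalent to $(\tilde{\mathbb R}^\ell)^+$ and $G$ acts freely on $X\setminus X^{S^1}$.

Manolescu [M3] associates to a homology sphere $Y$ a stable class $SWF(Y)=(X,m,n)$. This is a space of type SWF, formally desuspended by $m$ copies of $\tilde{\mathbb R}$ and $n\in\mathbb Q$ copies of $\mathbb H$. We use three published facts.

**(S1)** Call two such triples locally equivalent if there are stable $G$-maps in both directions that are equivalences on the $S^1$-fixed sets. The local equivalence class of $SWF(Y)$ is a homology cobordism invariant, and connected sum corresponds to smash product [M3, St1, St2].

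**(S2)** The number $\ell-m-4n$ is an integer congruent to $2\mu(Y)$ modulo $4$ [M3]. This is the statement that $\alpha,\beta,\gamma$ reduce to $\mu$.

**(S3)** The $S^1$-equivariant coBorel homology of $SWF(Y)$ is $\widehat{HM}(Y)$, up to a grading shift [LM].

Fact (S3) serves only to express our results in terms of $M(Y)$.

### 4.2. A chain model

For a pointed $G$-space $X$, let $S(X)$ be its reduced normalized singular chain complex over $\mathbb F$, with differential $\partial_0$. The shuffle product makes the normalized chains $S_*(G)$ into a differential graded algebra acting on $S(X)$. For an abelian group this algebra is commutative. In that case every 1-chain has square zero, since the two simplices in the square of a 1-simplex coincide.

Let $\gamma$ be the 1-simplex $t\mapsto e^{\pi it}$ in $S^1$, and put $\sigma=\gamma+j\gamma j^{-1}$. Then $\sigma$ is a fundamental cycle of $S^1$. Since $j^2=-1$ is central in $G$, we have
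$$\partial_0\gamma=1+j^2,\qquad \sigma^2=0,\qquad[\sigma,\gamma]=0,\qquad[\sigma,j]=0,\qquad[j,\gamma]=j\sigma. \tag{5}$$
Define
$$C(X)=S(X)[[U]],\qquad\partial=\partial_0+U\sigma,\qquad\iota=j .$$
The degree $r$ part of $C(X)$ is $\prod_{k\ge0}U^kS_{r+2k}(X)$. This is the standard complex of homotopy fixed points of the circle action on chains, and it computes coBorel homology.

For the connection $d/dU$ we have $\Phi=\sigma$. So (5) shows that **$(C(X),\iota)$ has property (P), with $H=\gamma$.**

Now let $X$ be a finite $G$-CW complex. Choose a deformation retraction of $S(X)$ onto $\tilde H_*(X)$ satisfying the usual side conditions. Apply the homological perturbation lemma to the perturbation $U\sigma$; the resulting series converge $U$-adically. We obtain an idempotent chain map $e\simeq1$ of $C(X)$ whose image is a reduced finite complex $\tilde H_*(X)\otimes R$.

We call $(\operatorname{im}e,e\iota e)$ the *finite model* of $C(X)$. It has property (P), by Lemma 3.1. Passing to finite models also shows that a chain map between complexes of this kind is a homotopy equivalence if it is a quasi-isomorphism modulo $U$.

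**Lemma 4.1.** *The finite model of $C(X\wedge X')$ is equivariantly homotopy equivalent to the tensor product of the finite models of $C(X)$ and $C(X')$.*

*Proof.* The group $G\times G$ acts on $X\wedge X'$. In the commutative algebra $\mathcal A=S_*(S^1\times S^1)$, let $\sigma_1,\sigma_2,\sigma_\Delta$ be the images of $\sigma$ under the two inclusions and the diagonal. All three commute with $J=(j,j)$.

The shuffle map gives an equivariant homotopy equivalence from the tensor product of the finite models to
$$D=\big(S(X\wedge X')[[U]],\ \partial_0+U(\sigma_1+\sigma_2)\big),\qquad\iota=J.$$
We must compare $D$ with $C(X\wedge X')$, whose differential is $\partial_0+U\sigma_\Delta$.

Put $\rho=\sigma_1+\sigma_2+\sigma_\Delta$ and $\tau_0=1$. Choose $\tau_k\in\mathcal A_{2k}$ inductively so that $\partial_0\tau_k=\rho\tau_{k-1}$. For $k=1$ this is possible because $\rho$ is a boundary. For $k\ge2$, the chain $\rho\tau_{k-1}$ is a cycle because $\rho^2=0$, and the torus has no homology in its degree.

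The invertible series $E=\sum_k U^k\tau_k$ satisfies $\partial_0E=U\rho E$. So multiplication by $E$ is an isomorphism of complexes $D\to C(X\wedge X')$.

The conjugate $\bar E=JEJ^{-1}$ satisfies the same equation, so the coefficients of $E^{-1}\bar E$ are cycles. Up to boundaries, this series is therefore $1+\epsilon U\sigma_1\sigma_2$ for some $\epsilon\in\mathbb F$. Multiplication by a boundary is null-homotopic on $D$.

The operator $U\sigma_1\sigma_2$ corresponds, up to homotopy, to $U\Phi\otimes\Phi$ on the tensor product. It too is null-homotopic. Indeed, in a basis (1) we have $U\Phi=[\partial,g]$, where $gb_s=k_sb_s$ and $g$ kills the other basis vectors.

Thus $E^{-1}\bar E\simeq1$ on $D$, and $JE=\bar EJ\simeq EJ$. ∎

Let $X$ be of type SWF at level $\ell$, and put $Q=X/X^{S^1}$. The construction $C(-)$ takes cofibration sequences to long exact sequences in homology. The space $Q$ is built from finitely many free cells $G_+\wedge S^r$. The complex of each such cell has homology $\mathbb F^2$, because $\sigma$ maps $H_0(G)$ isomorphically onto $H_1(G)$. So $H_*(C(Q))$ is finite-dimensional.

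The module $H_*(C(X^{S^1}))$ is free on one generator of degree $\ell$. The long exact sequence therefore reduces to
$$0\to H_*(C(X^{S^1}))\to H_*(C(X))\to H_*(C(Q))\to0 . \tag{6}$$
In particular, a $G$-map between spaces of type SWF that is an equivalence on fixed sets induces an equivariant local map.

For $SWF(Y)=(X,m,n)$, let $C(Y)$ be the finite model of $C(X)$ with degrees lowered by $m+4n$. It is an $\iota$-complex, by (6) and (S2). For a representation $V$, the finite model of $C(V^+)$ is a shifted copy of $(R,1)$. So by Lemma 4.1, suspension only shifts degrees. It follows from (S1) and Lemma 4.1 that
$$c:\Theta\to\mathfrak I,\qquad c(Y)=[C(Y)],$$
is a well-defined homomorphism.

The Frøyshov invariant is $\delta(Y)=\delta(C(Y))$. By (S3), $M(Y)$ is $\operatorname{Tors}H_*(C(Y))$ with degrees lowered by $2\delta(Y)$.

### 4.3. Proof of Theorem 3

Let $d$ be the degree of the generator of $H_*(C(X))/\mathrm{Tors}$. By (6),
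$$\dim H_*(C(Q))=\dim M(Y)+\tfrac12(d-\ell).$$
The left side is even, by Lemma 3.2. By (S2), $\frac12(d-\ell)\equiv\delta(Y)+\mu(Y)\pmod 2$. Hence
$$\mu(Y)\equiv\delta(Y)+\dim M(Y)\pmod2. \tag{7}$$
This is the mod 2 form of the known relation between monopole Floer homology and the Casson invariant; see [LRS].

The new point is that (7) survives passage to the connected complex. Let $e$ be the idempotent of Lemma 2.1 for $C(Y)$. Then
$$C(Y)=C(Y)_c\oplus T,\qquad T=\operatorname{im}(1+e).$$
Since $e$ is local, $U^{-1}H_*(T)=0$. Since $1+e$ commutes with $\iota$ up to homotopy, Lemma 3.1 shows that $T$ has property (P). So $\dim H_*(T)$ is even, by Lemma 3.2.

Together with (7), this gives $\lambda_c(c(Y))\equiv\mu(Y)\pmod2$. Antisymmetry is (3). Finally, if $2c(Y)=0$, then (3) gives $\lambda_c(c(Y))=0$, and so $\mu(Y)=0$. ∎

## 5. Elements of finite order

Let $C$ be an $\iota$-complex with $n[C]=0$, where $n\ge2$. Then $\delta(C)=0$. We may assume that $C$ is reduced. We write $\omega=1+\iota$ on any $\iota$-complex.

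Let $\mathcal X\subset H_0(C)$ and $\mathcal P\subset H_0(C^*)$ be the sets of non-torsion classes. Both are finite and nonempty. Elements of $\mathcal P$ are the homotopy classes of local maps $C\to R$. For $x\in\mathcal X$, the class $\omega x$ is torsion, because $\iota$ acts as the identity on $H_*(C)/\mathrm{Tors}$.

The first lemma can be deduced from the total order on the almost local equivalence group of [DHST]. Here is a direct proof.

**Lemma 5.1.** *There is $x_0\in\mathcal X$ with $\omega x_0\in U\cdot\operatorname{Tors}H_*(C)$.*

*Proof.* Choose a basis $x,a_s,b_s$ as in (1). Since $C$ is reduced, $\iota$ induces an honest involution on $V=C/UC$, so $\omega^2=0$ on $V$. Let $B\subset V_0$ be the span of those $a_s$ that have degree $0$.

The natural map $H_*(C)/UH_*(C)\to V$ is injective. So it suffices to find $a\in B$ with $\omega(x+a)=0$ in $V$; we then take $x_0=[x+a]$.

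Suppose there is no such $a$. Then $\omega x\notin\omega(B)$, so some $\varphi\in V^*$ of degree $0$ satisfies $\varphi(\omega B)=0$ and $\varphi(\omega x)=1$. Put $\eta=\varphi\circ\omega$. This functional is $\iota$-invariant, and it equals $x^*$ plus a linear combination of the $b_s^*$. It is therefore the reduction of a non-torsion cycle $p\in C^*$ of degree $0$.

Let $g:(C^*)^{\otimes n}\to R$ be an equivariant local map. Then $g(p^{\otimes n})=1$. Modulo $U$, the map $g$ is strictly equivariant, so it kills the image of $\omega$. But
$$\eta^{\otimes n}=\omega\big(\varphi\otimes\eta^{\otimes(n-1)}\big).$$
This is a contradiction. ∎

The next lemma replaces the self-duality that is available when $n=2$. A trivialization of $C^{\otimes n}$ gives a polynomial map from $\mathcal P$ to $\mathcal X$, and we use its divided differences.

**Lemma 5.2.** *There is a function $F:\mathcal P\to\mathcal X$ such that, for each $p\in\mathcal P$, some chain map $t_p:C^*\to C$ satisfies*
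$$\omega F(p)=t_p(\omega p)\quad\text{in }H_0(C).$$

*Proof.* Since $n[C]=0$, there is a cycle $f\in C^{\otimes n}$ of degree $0$ whose homology class is non-torsion and $\iota$-invariant. Define
$$F(p)=(1\otimes p^{\otimes(n-1)})f .$$
This class is non-torsion, because $p$ is local.

Put $\bar p=p\circ\iota$, so that $\omega p=p+\bar p$. In homology,
$$\iota F(p)=(\iota\otimes p^{\otimes(n-1)})\,\iota^{\otimes n}f=(\iota^2\otimes\bar p^{\otimes(n-1)})f=F(\bar p).$$
Choose a cycle representing $p$, and for $\varphi\in C^*$ set
$$t_p(\varphi)=\sum_{r+s=n-2}\big(1\otimes p^{\otimes r}\otimes\varphi\otimes\bar p^{\otimes s}\big)f .$$
This is a chain map of degree $0$, because $f$, $p$ and $\bar p$ are cycles of degree $0$. For $\varphi=p+\bar p$ the sum telescopes to $F(p)+F(\bar p)=\omega F(p)$. ∎

**Proof of Theorem 4.** Assume $[C]\ne0$. Put $M=\operatorname{Tors}H_*(C)$ and $M'=\operatorname{Tors}H_*(C^*)$.

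Lemma 5.2, applied to $C^*$, gives a function $F':\mathcal X\to\mathcal P$ with the analogous property. Starting from the class $x_0$ of Lemma 5.1, define
$$x_{m+1}=F(F'(x_m)),\qquad u_m=\omega x_m\in M_0 .$$
Then $u_{m+1}$ is the image of $u_m$ under a composite $M\to M'\to M$ of degree-preserving $R$-linear maps. In particular $u_m\in UM$ for all $m$.

Each $u_m$ is nonzero. Otherwise $x_m$ would define an equivariant local map $R\to C$, and Lemma 2.2 would give $[C]=0$.

Since $\mathcal X$ is finite, $x_m=x_{m'}$ for some $m<m'$. So $u=u_m$ is fixed by a composite $\theta=\psi\circ\phi$, where $\phi:M\to M'$ and $\psi:M'\to M$ are degree-preserving and $R$-linear.

By Fitting's lemma, $M=L\oplus L'$, where $\theta$ is invertible on $L$ and nilpotent on $L'$. The map $\phi|_L$ is split injective, so $L$ is isomorphic to a direct summand of $M'$. Also
$$0\ne u\in L\cap UM=UL,\qquad\deg u=0 .$$
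Hence $L$ has a cyclic summand $T_a(k)$ such that $U\cdot T_a(k)$ is nonzero in degree $0$. This means that $a=2i$ with $1\le i\le k-1$. Put $j=k-i\geq 1$.

Thus $T_{2i}(k)$ is a summand of both $M$ and $M'$. By (2), its occurrence in $M'$ forces $T_{2k-1-2i}(k)=T_{2j-1}(k)$ to be a summand of $M$. These two summands of $M$ lie in degrees of opposite parity. So their direct sum $P_{i,j}$ is a summand of $M$. ∎

**Example 5.3.** The group $\mathfrak I$ has 2-torsion [DHST], and it occurs with the smallest homology that Theorem 4 allows. Take generators $x,a,b,a',b'$ in degrees $0,2,-1,1,-2$. Set
$$\partial b=U^2a,\qquad\partial b'=U^2a',\qquad\iota x=x+Ua,\qquad\iota b'=b'+Ux,$$
and let $\iota$ fix the other generators. The map $b'\mapsto b$ is a homotopy from $\iota^2$ to $1$.

This $\iota$-complex is isomorphic to its dual. It is not locally trivial, since $\iota$ exchanges the two elements of $\mathcal X$. So it has order two, and its homology is $R\oplus P_{1,1}$.

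**Proof of Theorem 1.** Suppose that $Y$ has finite order. Then $c(Z)=k\,c(Y)$ has finite order, so $\delta(Z)=0$. The hypothesis on $M(Z)$ and Theorem 4 give $k\,c(Y)=0$.

Write $k=k'$ or $k=2k'$ with $k'$ odd, and put $Y'=\#^{k'}Y$. Then $\mu(Y')=1$ and $2c(Y')=0$. This contradicts Theorem 3. ∎

**Proof of Corollary 2.** On $P_{i,j}$, multiplication by $U$ is nonzero both from degree $2$ to degree $0$ and from degree $1$ to degree $-1$. So cases (1) and (2) follow from Theorem 1 with $k=1$.

In case (3) we may assume $\delta(Y)=0$, since $\delta$ is a homomorphism. Then $\dim M(Y)$ is odd by (7), and so it is at most $3$. Since $\dim P_{i,j}\ge4$, Theorem 1 applies. ∎

**Proof of Corollary 6.** Let $A\subset\Theta$ be the subgroup generated by the finitely many three-dimensional links. The condition $U\cdot\operatorname{Tors}H_*=0$ is preserved by tensor products and duals. So Theorem 4 shows that $c(A)$ is torsion-free.

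By Theorem 3, $\mu$ vanishes on the torsion subgroup of $A$. Since $A$ is finitely generated, $\mu|_A$ lifts to a homomorphism $\tilde\mu:A\to\mathbb Z$.

The links define the Sullivan–Cohen–Sato class, which here lies in $H^4(N;A)$. Its image under $\mu$ is the Kirby–Siebenmann class [GS]; see also the introduction of [L]. Its image under $\tilde\mu$ is the required integral lift. ∎

## 6. Surgeries on knots

This section also uses the relative Bauer–Furuta invariant [M1, Kh] and its gluing theorem [M2, KLS], in the following form.

**(S4)** Let $W$ be a negative definite cobordism from a homology sphere $Y$ to a homology sphere $Y'$, with $H_1(W;\mathbb Z)=0$. Let $\mathfrak t$ be a spin$^c$ structure with $c_1(\mathfrak t)^2+b_2(W)=0$. Then there is a stable $S^1$-map $SWF(Y)\to SWF(Y')$ that is an equivalence on fixed sets. With the auxiliary data on the boundary fixed, its homotopy class depends only on $(W,\mathfrak t)$ up to diffeomorphism relative to the boundary. These maps compose under gluing along homology spheres.

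The complex $C(X)$ and the equivalence in Lemma 4.1 use only the circle action, and they are natural for $S^1$-maps. So we obtain local maps
$$\Psi_{W,\mathfrak t}:C(Y)\to C(Y').$$

If $\mu(Y)=\mu(Y')$, the stable map is represented by an $S^1$-map between $G$-spaces. Charge conjugation identifies the Seiberg–Witten equations for $\mathfrak t$ with those for the conjugate structure $\bar{\mathfrak t}$, and it restricts to $j$ on the boundary. Hence
$$\Psi_{W,\bar{\mathfrak t}}\simeq\iota\,\Psi_{W,\mathfrak t}\,\iota . \tag{8}$$

**Proposition 6.1.** *Let $K\subset S^3$ be any knot, and let $m,n$ be positive odd integers. If $\delta(Y_{-m})=0$, then there is an equivariant local map $C(Y_n)\to R$.*

*Proof.* Surgery with framing $-1$ on a Seifert longitude of $K$ turns $Y_r$ into $Y_{r-1}$. Attach $n+m$ two-handles with framing $-1$ to $Y_n\times[0,1]$, along parallel longitudes on a peripheral torus. This gives a cobordism $W$ from $Y_n$ to $Y_{-m}$, with $H_1(W;\mathbb Z)=0$.

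The handles give a basis $e_1,\dots,e_{n+m}$ of $H_2(W;\mathbb Z)$ in which the intersection form is $-I$. Let $\mathfrak t$ be the spin$^c$ structure with $\langle c_1(\mathfrak t),e_r\rangle=(-1)^r$.

The annulus between two adjacent longitudes, together with the cores of their handles, is an embedded sphere. It has square $-2$ and represents $e_r-e_{r+1}$. The Dehn twist about this sphere is supported in the interior of $W$. It acts on homology by the corresponding reflection, which exchanges $e_r$ and $e_{r+1}$ and fixes the other basis vectors.

Since $n+m$ is even, the product of these twists for $r=1,3,\dots,n+m-1$ carries $\mathfrak t$ to $\bar{\mathfrak t}$. By (S4) and (8),
$$\Psi_{W,\mathfrak t}\simeq\iota\,\Psi_{W,\mathfrak t}\,\iota .$$

After the first $n$ handles, $W$ passes through $Y_0=S^3$. Both pieces satisfy the hypotheses of (S4). So $\Psi_{W,\mathfrak t}\simeq x\circ p$ for local maps $p:C(Y_n)\to R$ and $x:R\to C(Y_{-m})$. We obtain
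$$x\circ p\simeq(\iota x)\circ(p\iota). \tag{9}$$

Since $\delta(Y_{-m})=0$, there is a local map $\pi:C(Y_{-m})\to R$, not necessarily equivariant. Both $\pi x$ and $\pi\iota x$ are local self-maps of $R$, so both are the identity. Composing (9) with $\pi$ gives $p\simeq p\iota$. ∎

**Proof of Theorem 5.** Recall that $\mu(Y_n)\equiv n\operatorname{Arf}(K)\pmod 2$. So for odd $n$ we have $\mu(Y_n)=1$, and $c(Y_n)\ne0$ by Theorem 3.

Suppose that $\delta(Y_{-m})=0$ for some odd $m>0$. By Proposition 6.1 and Lemma 2.2, $c(Y_n)$ has infinite order for every odd $n>0$. Hence so does $Y_n$.

Otherwise $\delta(Y_{-m})\ne0$ for every odd $m>0$. All these manifolds then have infinite order, because $\delta$ is a homomorphism. This proves the first assertion.

If $\delta(Y_1)=\delta(Y_{-1})=0$, the first case applies both to $K$ and to its mirror $\bar K$. Since $S^3_{1/n}(\bar K)=-Y_{-n}$, the second assertion follows. ∎

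## References

[DHST] I. Dai, J. Hom, M. Stoffregen, L. Truong, *An infinite-rank summand of the homology cobordism group*, Duke Math. J. 172 (2023); arXiv:1810.06145.

[GS] D. Galewski, R. Stern, *Classification of simplicial triangulations of topological manifolds*, Ann. of Math. 111 (1980).

[HHL] K. Hendricks, J. Hom, T. Lidman, *Applications of involutive Heegaard Floer homology*, J. Inst. Math. Jussieu 20 (2021); arXiv:1802.02008.

[HM] K. Hendricks, C. Manolescu, *Involutive Heegaard Floer homology*, Duke Math. J. 166 (2017).

[HMZ] K. Hendricks, C. Manolescu, I. Zemke, *A connected sum formula for involutive Heegaard Floer homology*, Selecta Math. 24 (2018).

[Kh] T. Khandhawit, *A new gauge slice for the relative Bauer–Furuta invariants*, Geom. Topol. 19 (2015).

[KLS] T. Khandhawit, J. Lin, H. Sasahira, *Unfolded Seiberg–Witten Floer spectra, II: Relative invariants and the gluing theorem*, J. Differential Geom. 124 (2023).

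[KLT] Ç. Kutluhan, Y.-J. Lee, C. Taubes, *HF = HM*, I–V, Geom. Topol. 24 (2020).

[L] F. Lin, *A Morse–Bott approach to monopole Floer homology and the Triangulation conjecture*, Mem. Amer. Math. Soc. 255 (2018).

[LM] T. Lidman, C. Manolescu, *The equivalence of two Seiberg–Witten Floer homologies*, Astérisque 399 (2018).

[LRS] J. Lin, D. Ruberman, N. Saveliev, *A splitting theorem for the Seiberg–Witten invariant of a homology $S^1\times S^3$*, Geom. Topol. 22 (2018); arXiv:1702.04417.

[M1] C. Manolescu, *Seiberg–Witten–Floer stable homotopy type of three-manifolds with $b_1=0$*, Geom. Topol. 7 (2003).

[M2] C. Manolescu, *A gluing theorem for the relative Bauer–Furuta invariants*, J. Differential Geom. 76 (2007).

[M3] C. Manolescu, *Pin(2)-equivariant Seiberg–Witten Floer homology and the Triangulation conjecture*, J. Amer. Math. Soc. 29 (2016).

[M4] C. Manolescu, *Homology cobordism and triangulations*, Proc. ICM 2018; arXiv:1803.09870.

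[Mat] T. Matumoto, *Triangulation of manifolds*, Proc. Sympos. Pure Math. 32, Part 2 (1978).

[NST] Y. Nozaki, K. Sato, M. Taniguchi, *Filtered instanton Floer homology and the homology cobordism group*, J. Eur. Math. Soc. 26 (2024).

[Sa] N. Saveliev, *Fukumoto–Furuta invariants of plumbed homology 3-spheres*, Pacific J. Math. 205 (2002).

[St1] M. Stoffregen, *Pin(2)-equivariant Seiberg–Witten Floer homology of Seifert fibrations*, Compos. Math. 156 (2020).

[St2] M. Stoffregen, *Manolescu invariants of connected sums*, Proc. Lond. Math. Soc. 115 (2017); arXiv:1510.01286.

[U] M. Ue, *10/8-inequality for a spin 4-orbifold with boundary and its application*, arXiv:2611.31778.
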